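\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- }

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}
\def\Oc{{\mathcal O}}\def\Ac{{\mathcal A}}\def\Bc{{\mathcal B}}\def\Li{{\mathcal L}}
\def\GL{{\rm GL}}\def\SO{{\rm SO}}\def\Hom{{\rm Hom}}
\def\lg{{\mathfrak g}}

\begin{document}
\title{Eigencones and Fuchsian systems:\\ a domino rule in type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given three coweights of a semisimple group, we ask whether they are the residues of a
Fuchsian system with trivial monodromy. It is necessary that the triple belong to the
eigencone and that its sum belong to the coroot lattice. These conditions are sufficient
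in type $A$, and their sufficiency in the simply laced types would imply the saturation
conjecture of Kapovich and Millson. We show that they are not sufficient in types
$B_n$ ($n\geq3$) and $F_4$. For $\SO_{2n+1}$ we solve the problem completely when two
of the coweights are multiples of $(1,\dots,1)$. The lattice condition says that a
certain Young diagram has an even number of boxes, whereas the Fuchsian system exists
if and only if this diagram can be tiled by dominoes.
\end{abstract}

\section{Introduction}

\para
Horn's problem asks for the possible spectra of three Hermitian matrices with sum zero.
When the eigenvalues are integers, it has a differential refinement:
\begin{center}
For which spectra are there diagonalizable matrices with $A_1+A_2+A_3=0$\\
such that all the solutions of the following system are rational?
\end{center}
\begin{equation}\label{eq:fuchs}
\frac{d\Psi}{dz}=\Big(\frac{A_1}{z}+\frac{A_2}{z-1}\Big)\Psi .
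\end{equation}
The matrix $A_3$ is the residue at infinity.

Both questions make sense for a complex semisimple group $G$ of adjoint type, with Lie
algebra $\lg$ and maximal compact subgroup $K$. The {\it eigencone} $\Gamma(G)$ consists
of the triples $(\lambda_1,\lambda_2,\lambda_3)$ of real dominant coweights such that
$0\in K\lambda_1+K\lambda_2+K\lambda_3$. We call a triple of integral dominant coweights
{\it Fuchsian} if there are $A_i\in\lg$, conjugate to $\lambda_i$ and with sum zero, such
that \eqref{eq:fuchs} has a rational solution with values in $G$. We use the same words
for $\GL_n$.

The cone $\Gamma(G)$ is well understood. In type $A$ it was determined by Klyachko
\cite{Kly} and Knutson--Tao \cite{KT}. Belkale--Kumar \cite{BK:BC} showed that the
eigencones of types $B$ and $C$ are linear sections of those of type $A$. Ressayre
\cite{Res} described their irredundant inequalities, in all three types, by an induction
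which involves no cohomology.

\para
The Fuchsian triples are related to the saturation problem. Assume that $G$ is simple,
with dual Coxeter number $h^\vee$. For a coweight $\lambda$, set
$$
\iota(\lambda)=\frac1{2h^\vee}\sum_{\alpha\ {\rm root}}\langle\alpha,\lambda\rangle\,\alpha .
$$
This is a weight of the simply connected cover $\tilde G$. In the simply laced types,
$\iota$ is the usual identification of coweights with weights. The following
statement is a consequence of known facts about the determinant of cohomology.

\begin{prop}\label{prop:nec}
If $(\lambda_1,\lambda_2,\lambda_3)$ is Fuchsian, then
$V_{\iota(\lambda_1)}\otimes V_{\iota(\lambda_2)}\otimes V_{\iota(\lambda_3)}$ contains a
nonzero $\tilde G$-invariant vector, and
\begin{equation}\label{eq:horn}
(\lambda_1,\lambda_2,\lambda_3)\in\Gamma(G),\qquad
\lambda_1+\lambda_2+\lambda_3\ \mbox{belongs to the coroot lattice.}
\end{equation}
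\end{prop}

Say that $G$ {\it satisfies the Horn criterion} if every integral triple with
property~\eqref{eq:horn} is Fuchsian. For a simply laced group, this implies the
saturation conjecture of Kapovich--Millson \cite{KM}. That conjecture was proved in
type $A$ in \cite{KT}, in types $D_4$, $D_5$, $D_6$ in \cite{KKM,Kiers}, and recently in
all types $D_n$ in \cite{OAI}.

Unlike saturation, the Horn criterion already takes the root lengths into account,
through $\iota$. For symplectic groups it predicts invariants at the doubled weights,
and these exist by \cite{BK:BC}. So one may hope for a proof valid for all root systems.
In type $A$, the argument of Schofield \cite{Sch} used by Derksen--Weyman \cite{DW} can be
adapted by means of a theorem of Eisenbud--Harris \cite{EH}. We include this for
comparison.

\begin{prop}\label{prop:A}
Every integral point of $\Gamma(\GL_n)$ is Fuchsian.
\end{prop}

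\para
Our main result shows that {\bf the Horn criterion is false in type $B$}, and gives the
correct criterion for a family of triples in every rank. The dominant coweights of
$\SO_{2n+1}$ are the integer sequences $c=(c_1\geq\dots\geq c_n\geq0)$. Write
$a^n=(a,\dots,a)$, and let $a\geq b\geq1$ be integers. We will see that
$(a^n,b^n,c)\in\Gamma(\SO_{2n+1})$ if and only if
\begin{equation}\label{eq:range}
a-b\leq c_n\quad\mbox{and}\quad c_1\leq a+b .
\end{equation}
In this case, consider the partition
$$
\pi=(c_1-a+b,\ \dots,\ c_n-a+b).
$$
The lattice condition in \eqref{eq:horn} means that $|\pi|$ is even.

\begin{theo}\label{th:main}
Assume \eqref{eq:range}. The triple $(a^n,b^n,c)$ is Fuchsian for $\SO_{2n+1}$ if and
only if the Young diagram of $\pi$ can be tiled by dominoes.
\end{theo}

For instance, the triple $((2,2,2),(2,2,2),(3,2,1))$ satisfies \eqref{eq:horn} and is not
Fuchsian. Theorem~\ref{th:h0} below is more precise. It identifies the dimension of an
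obstruction space with the difference between the numbers of black and white boxes of
$\pi$, coloured as a chessboard.

\begin{coro}\label{cor:fail}
The groups of type $B_n$, $n\geq3$, and of type $F_4$ do not satisfy the Horn criterion.
Each of them has a triple with property \eqref{eq:horn} no odd multiple of which is
Fuchsian.
\end{coro}

\begin{coro}\label{cor:density}
Fix $n$. Among the $c$ such that $(a^n,b^n,c)$ satisfies \eqref{eq:horn}, the proportion
of those giving a Fuchsian triple tends to $2^{1-n}\binom n{\lfloor n/2\rfloor}$ as
$b\to\infty$. This limit tends to $0$ as $n\to\infty$.
\end{coro}

The present work does not prove the saturation conjecture in type $E$. Nor does it
decide the Horn criterion in types $C$, $D$, $E$ and $G_2$. It shows that a proof of
saturation through Fuchsian systems cannot be valid for all root systems.

\para
In Section~\ref{sec:bundles} we translate the problem in terms of bundles on $\PP^1$ and
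prove Proposition~\ref{prop:nec}. Section~\ref{sec:A} deals with type $A$. In
Section~\ref{sec:orbit} we exhibit a point in the dense orbit of a product of three
orthogonal flag varieties. This reduces Theorem~\ref{th:main} to a linear system, which
is solved in Sections~\ref{sec:jacobi} and~\ref{sec:proof}.

\section{Filtrations and bundles on the line}\label{sec:bundles}

\subsection{The bundle attached to three flags}

\para
Set $(x_1,x_2,x_3)=(0,1,\infty)$ and let $z_i$ be a local coordinate at $x_i$. Let $P_i$ be
the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\lambda_i$ with
nonnegative eigenvalue, and set
$$X=G/P_1\times G/P_2\times G/P_3 .$$
For $\xi=(g_iP_i)\in X$, put $h_i=g_i\lambda_i$. We glue the trivial $G$-bundle on
$\PP^1-\{x_1,x_2,x_3\}$ to the trivial bundles on small discs around the $x_i$, by the
transition functions $z_i^{h_i}$. If $p\in P_i$, then
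$z_i^{\lambda_i}pz_i^{-\lambda_i}$ is regular at $x_i$. So the resulting bundle $E_\xi$
depends only on $\xi$. Its topological type is the class of
$\lambda_1+\lambda_2+\lambda_3$ modulo the coroot lattice.

Let $V$ be a representation of $G$. Let $V_i^{\geq k}$ be the sum of the eigenspaces of
$h_i$ with eigenvalue at least $k$. The associated vector bundle $E(V)$ is the sheaf of
rational functions $s$ with values in $V$, regular outside the $x_i$, such that
\begin{equation}\label{eq:sheaf}
s=\sum_ks_kz_i^{-k}\quad\mbox{with}\quad s_k\in V_i^{\geq k}\qquad\mbox{at }x_i .
\end{equation}
Formula \eqref{eq:sheaf} defines a bundle for any vector space with three filtrations.
Its degree, denoted by $\deg V$, is the sum of all the weights of the three filtrations.

\begin{lemma}\label{lem:trivial}
The following are equivalent:
\begin{enumerate}
\item the triple is Fuchsian;
\item $E_\xi$ is trivial for some $\xi\in X$;
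\item $E_\xi$ is trivial for general $\xi\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A trivialization of $E_\xi$ is a rational map $\Psi$ to $G$, regular outside the $x_i$,
such that $\Psi z_i^{-h_i}$ is regular at $x_i$. The form $d\Psi\,\Psi^{-1}$ then has at
most simple poles, with residues conjugate to the $\lambda_i$. Hence $\Psi$ solves a
system \eqref{eq:fuchs}.

Conversely, consider a connection with a simple pole whose residue is a coweight $h$.
By the classical normal form \cite{BV}, it is holomorphically equivalent to
$d-(h+\sum_{k>0}N_kz^k)\,dz/z$, where $[h,N_k]=kN_k$. Its monodromy is trivial only if all
the $N_k$ vanish. So a rational solution of \eqref{eq:fuchs} is, near $x_i$, of the form
$g(z_i)z_i^{h_i}$, with $g$ regular and $h_i$ conjugate to $\lambda_i$. It trivializes some
$E_\xi$.

Finally, triviality is an open condition and $X$ is irreducible.
\end{proof}

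\subsection{Proof of Proposition~\ref{prop:nec}}

\para
We use the following fact, see \cite{KNR,Fal}. In the stack of topologically trivial
$G$-bundles on $\PP^1$, the nontrivial bundles form a Cartier divisor $\Theta$. The
canonical section of $\det R\Gamma(E(\lg)(-1))^{-1}$ has divisor $2h^\vee\Theta$.

Assume that the triple is Fuchsian. Then $E_\xi$ is topologically trivial, which is the
lattice condition. The pullback of $\Theta$ is a $G$-stable effective divisor $D$ on $X$.
Compare $E_\xi(\lg)$ with the trivial bundle by means of \eqref{eq:sheaf}. One finds that
$\det R\Gamma(E_\xi(\lg)(-1))$ is the homogeneous line bundle on $X$ whose fibre has, for
the $i$-th factor, the weight
$$\sum_\alpha\langle\alpha,\lambda_i\rangle\alpha=2h^\vee\iota(\lambda_i).$$
Since ${\rm Pic}(X)$ has no torsion, the Borel--Weil theorem gives
$H^0(X,\Oc(D))=\bigotimes_iV^*_{\iota(\lambda_i)}$. An equation of $D$ is a nonzero
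$\tilde G$-invariant. By the Kempf--Ness theorem, the triple belongs to $\Gamma(G)$.\qed

\section{The case of $\GL_n$}\label{sec:A}

In this section, a filtered space is a vector space with three filtrations. We write
$h^j(V)=\dim H^j(\PP^1,E(V)(-1))$, so that $h^0(V)-h^1(V)=\deg V$.

\begin{lemma}\label{lem:EH}
Let $Y$ be the variety of triples of filtrations of given types on $U=\CC^m$. Consider
the pairs formed by a point of $Y$ and a section $s$ of $E(U)(-1)$ whose values span $U$.
They form a variety of dimension at most $\dim Y+\deg U$.
\end{lemma}

\begin{proof}
The coordinates of $s$ span an $m$-dimensional space of rational sections of $\Oc(-1)$.
Fix the orders $o_{i1}<\dots<o_{im}$ of this space at each $x_i$. Schubert varieties for
osculating flags of a rational normal curve at distinct points intersect in the expected
dimension \cite{EH}. So the possible $s$ form a variety of dimension at most
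$\sum_i\big(\binom m2-\sum_jo_{ij}\big)$.

Fix $s$ and $i$. Let $O_k$ be the span of the coefficients $s_l$, $l\geq k$, of $s$ at
$x_i$. The condition on the filtration is $O_k\subset U^{\geq k}$ for all $k$. Set
$$r_k=\dim U^{\geq k}/O_k,\quad d_k=\dim U^{\geq k}/U^{\geq k+1},\quad
e_k=\dim O_k/O_{k+1}\in\{0,1\}.$$
These filtrations form a variety of dimension $\sum_k r_{k+1}d_k$. Since
$r_{k+1}+d_k=r_k+e_k$, we have
$$
\sum_k\Big(r_{k+1}d_k+\binom{d_k}2\Big)
=\sum_k\Big(\binom{r_k+e_k}2-\binom{r_{k+1}}2\Big)
=\sum_ke_kr_k\leq\sum_kr_k .
$$
Moreover $\sum_kr_k=\sum_kkd_k+\sum_jo_{ij}$. The flag variety has dimension
$\binom m2-\sum_k\binom{d_k}2$, and the lemma follows by summing over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
We prove by induction on $\dim V$ that a general filtered space with $h^1(V)>0$ has a
quotient of negative degree. This is clear if $h^0(V)=0$.

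Otherwise, take a general pair $(V,s)$ with $s\in H^0(E(V)(-1))$. Let $U$ be the span of
the values of $s$, and let $C=V/U$. Set $e=\dim U\dim C-N$, where $N$ counts, over the
three points, the pairs formed by a weight of $U$ and a strictly smaller weight of $C$.
The pairs (filtrations on $V$, subspace $U$) with these induced types form a variety of
dimension $\dim X+e$. It is fibred over the possible triples of filtrations of $U$. By
Lemma~\ref{lem:EH},
$$h^0(V)\leq e+\deg U .$$

Let $C'$ be any filtered space of the same type as $C$. The filtered maps $f:U\to C'$ form
a space of dimension at least $e$, and $f\mapsto f\circ s$ is injective. Hence
$$h^1(C')\geq e-\deg C\geq h^0(V)-\deg V=h^1(V)>0 .$$
By induction, a general $C'$ has a quotient of negative degree. This is a closed
condition, so it holds for $C$, and then for $V$.

For an integral point of $\Gamma(\GL_n)$, a general filtered space is semistable of
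degree zero \cite{Kly}. Thus $h^1(V)=0$ and $E(V)$ is trivial. We conclude by
Lemma~\ref{lem:trivial}, whose proof applies to $\GL_n$.
\end{proof}

\section{A dense orbit for $\SO_{2n+1}$}\label{sec:orbit}

From now on $G=\SO_{2n+1}$, the triple is $(a^n,b^n,c)$, and $\delta=a-b$.

\subsection{The eigencone}

\para
By \cite{BK:BC}, a triple belongs to $\Gamma(\SO_{2n+1})$ if and only if the three
spectra on $\CC^{2n+1}$ form a point of $\Gamma(\GL_{2n+1})$. The inequalities
\eqref{eq:range} are necessary, since they are Weyl's inequalities. If they hold, then for
each $j$ there are three Hermitian $2\times2$ matrices with sum zero and eigenvalues
$\pm a$, $\pm b$, $\pm c_j$. Their direct sum, together with a zero block of size one,
shows that \eqref{eq:range} is sufficient.

\subsection{A general point}

\para
Consider on $\CC^n$ the bilinear form
$$
B(u,v)=-\tfrac12u_1v_1+J(u,v),\qquad J(u,v)=\sum_{j<n}(u_jv_{j+1}-u_{j+1}v_j).
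$$
Its leading principal minors are $-\frac12,1,-\frac12,1,\dots$, so it is nondegenerate.
We endow $V=\CC^n\oplus\CC\oplus\CC^n$ with the symmetric form
$$
\langle(u,t,v),(u',t',v')\rangle=B(u,v')+B(u',v)+tt' .
$$
The subspaces $F=\{(u,0,0)\}$ and $F'=\{(0,0,v)\}$ are isotropic. Let $(e_j)$ be the
standard basis of $\CC^n$, and set
$$l_1=(e_1,1,e_1),\qquad l_j=(e_j,0,e_j)\quad(j\geq2).$$
The spans $L_j$ of $l_1,\dots,l_j$ form a complete isotropic flag $L_\bullet$.

\begin{lemma}\label{lem:orbit}
The stabilizer of $(F,F',L_\bullet)$ in $\SO(V)$ is trivial. The orbit of this point is
dense in the product of the three corresponding flag varieties.
\end{lemma}

\begin{proof}
An isometry which preserves $F$ and $F'$ has the form
$(u,t,v)\mapsto(Su,\epsilon t,S'v)$, and its determinant is $\epsilon=\pm1$. So
$\epsilon=1$. If it preserves $L_\bullet$, then $S=S'$ is upper triangular and fixes the
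linear form $u_1$. It also preserves $B$, hence $J$.

Assume that $S$ fixes the forms $u_1,\dots,u_j$, with $j<n$. Being triangular, it fixes
$e_j$. So it fixes $J(e_j,u)=u_{j+1}-u_{j-1}$ (where $u_0=0$), and then $u_{j+1}$. Thus $S$
is the identity.

The product of flag varieties has dimension $2\binom{n+1}2+n^2=\dim\SO(V)$.
\end{proof}

\para
Let $\xi$ be the image of $(F,F',L_\bullet)$ in $X$. Its orbit is dense. Set
$$H=H^0(\PP^1,E_\xi(V)(-\infty)).$$
The bundle $E_\xi$ is trivial if and only if the vector bundle $E_\xi(V)$ is. The latter has
degree zero. By Lemma~\ref{lem:trivial},
\begin{equation}\label{eq:crit}
(a^n,b^n,c)\ \mbox{is Fuchsian}\iff H=0 .
\end{equation}

\subsection{The linear system}

\para
The degree of a rational function is the order of its pole at infinity. Set
$$
\Ac=z^{-a}(z-1)^b\,\CC[z],\qquad \Bc=z^a(z-1)^{-b}\,\CC[z].
$$
A function $s=(u,t,v)$ is a section of $E_\xi(V)$ over $\PP^1-\{\infty\}$ if and only if
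$u_j\in\Ac$ and $v_j\in\Bc$ for all $j$, and $t\in\CC[z]$.

Put $f_j=u_j-u_{j+2}$ and $g_j=v_j-v_{j+2}$, where the coordinates of index larger than $n$
are zero. Then
$$
\langle s,l_{j+1}\rangle=f_j-g_j\quad(1\leq j<n),\qquad \langle s,l_1\rangle=t-\Sigma,
$$
where
$$
\Sigma=\sum_{j\ {\rm odd}}\frac{f_j+g_j}2+\sum_{j\ {\rm even}}(f_j-g_j).
$$
The linear forms $f_j$, $f_j-g_j$ ($1\leq j\leq n$) and $t-\Sigma$ are a basis of $V^*$.
The form $f_j$ vanishes on $L_{j-1}$, and $f_n-g_n$ vanishes on $L_n$. So this basis is
adapted to the flag formed by the $L_j$ and the $L_j^\perp$. Condition \eqref{eq:sheaf} at
infinity now gives the following description, in which $c_{n+1}=0$.

\begin{lemma}\label{lem:system}
The space $H$ consists of the families $f_j\in\Ac$, $g_j\in\Bc$ $(1\leq j\leq n)$,
$t\in\CC[z]$ such that
\begin{align}
&\deg f_j<c_j,\qquad \deg(f_j-g_j)<-c_{j+1}\qquad(1\leq j\leq n),\label{eq:block}\\
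&\deg(t-\Sigma)<-c_1 .\label{eq:last}
\end{align}
\end{lemma}

\section{Jacobi functions}\label{sec:jacobi}

\subsection{A differential operator}

\para
We expand rational functions at infinity. For $y\in\CC((1/z))$, write $y=y^++y^-$, with
$y^+\in\CC[z]$ and $\deg y^-<0$. Let $[y]$ be the coefficient of $z^{-1}$ in $y$. Consider the
Jacobi operator
$$
Ry=\big(z(1-z)y'\big)'-\Big(\frac{a^2}z+\frac{b^2}{1-z}\Big)y .
$$
It has three properties which we will use.
\begin{enumerate}
\item It is symmetric: $[(Ry_1)y_2]=[y_1(Ry_2)]$.
\item Its exponents are $\pm a$ at $0$ and $\pm b$ at $1$. So it preserves $\Ac$ and $\Bc$.
\item One has $Rz^k=r_kz^k+(\mbox{lower terms})$, where $r_k=-k(k+1)$. Note that $r_k=r_l$
only for $l=k$ and $l=-k-1$.
\end{enumerate}

\para\label{par:basis}
The degrees of the nonzero elements of $\Ac$ are the integers $\geq-\delta$. For $\Bc$ they
are the integers $\geq\delta$. So, for $0\leq m<\delta$, there is an eigenfunction
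$q_m\in\Ac$ of degree $-m-1$. For $m\geq\delta$, there are unique eigenfunctions
$\varphi_m\in\Ac$ and $\psi_m\in\Bc$ with leading term $z^m$. In all cases the eigenvalue is
$r_m$.

For $\delta\leq m<a+b$, we set
$$
q_m=\varphi_m-\psi_m,\qquad P_m=\tfrac12(\varphi_m+\psi_m),\qquad p_m=P_m^+ .
$$
The nonzero elements of $\Ac\cap\Bc$ have degree at least $a+b$, so $q_m\neq0$. It is an
eigenfunction for $r_m$ of degree less than $m$. Hence
$$\deg q_m=-m-1\qquad\mbox{for all }0\leq m<a+b .$$
In particular $p_m=\varphi_m^+=\psi_m^+$.

The operator $R$ preserves the series of negative degree. Taking the negative part of
$(R-r_m)P_m=0$, we get
\begin{equation}\label{eq:defect}
(R-r_m)P_m^-=\frac{a^2p_m(0)}z+\frac{b^2p_m(1)}{1-z}.
\end{equation}

\subsection{An alternating sign}

The parity in Theorem~\ref{th:main} comes from the following lemma.

\begin{lemma}\label{lem:sign}
For $\delta\leq m<a+b$, there is a nonzero number $\gamma_m$ such that
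$$p_m(0)=b\,\gamma_m,\qquad p_m(1)=(-1)^{m-\delta}a\,\gamma_m .$$
\end{lemma}

\begin{proof}
We have $\psi_\delta=z^a(z-1)^{-b}$. So $p_\delta(0)=\binom{a-1}{b-1}$ and
$p_\delta(1)=\binom ab$, and we take $\gamma_\delta=\binom ab/a$.

Assume that the lemma holds for $m$ and that $M=m+1<a+b$. Set $\eta=(-1)^{m-\delta}$ and
$$
\vartheta=z(1-z)\frac d{dz},\qquad \ell(z)=\frac{M^2+a^2-b^2}{2M}-Mz .
$$
Then $\ell(0)^2-a^2=\ell(1)^2-b^2$; call this number $\kappa$. Using
$\ell^2=\ell(0)^2(1-z)+\ell(1)^2z-M^2z(1-z)$, one obtains the classical factorizations
\begin{align*}
z(1-z)(R-r_m)&=(\vartheta-\ell)(\vartheta+\ell)+\kappa,\\
z(1-z)(R-r_{m+1})&=(\vartheta+\ell)(\vartheta-\ell)+\kappa .
\end{align*}
Thus $\vartheta+\ell$ sends the eigenfunctions for $r_m$ to eigenfunctions for $r_{m+1}$. It
preserves $\Ac$ and $\Bc$. Comparing leading terms, we find
$(\vartheta+\ell)P_m=-(2m+1)P_{m+1}$.

The polynomial part of $(\vartheta+\ell)P_m^-$ is the constant $-m[P_m]$. The coefficient of
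$z^{-1}$ in \eqref{eq:defect} gives
$$
mM[P_m]=a^2p_m(0)-b^2p_m(1)=ab(a-\eta b)\gamma_m .
$$
Therefore
$$
-(2m+1)\,p_{m+1}=(\vartheta+\ell)p_m-\frac{ab(a-\eta b)}M\,\gamma_m .
$$
The values of the right-hand side at $0$ and at $1$ are
$$
b\,\gamma_m\,\frac{M^2-(a-\eta b)^2}{2M}\qquad\mbox{and}\qquad
-\eta a\,\gamma_m\,\frac{M^2-(a-\eta b)^2}{2M}.
$$
Since $a-b<M<a+b$, the common factor is nonzero.
\end{proof}

\subsection{A Cauchy matrix}

For $\delta\leq m,k<a+b$, set $\omega_{mk}=[P_m^-P_k]$.

\begin{lemma}\label{lem:cauchy}
Let $I\subset\{\delta,\dots,a+b-1\}$. The kernel of the matrix $(\omega_{mk})_{m,k\in I}$ has
dimension $\big|\sum_{m\in I}(-1)^m\big|$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:defect} by $P_k$ and take the coefficient of $z^{-1}$. By the symmetry of
$R$ and Lemma~\ref{lem:sign},
$$
(r_k-r_m)\,\omega_{mk}=a^2p_m(0)p_k(0)-b^2p_m(1)p_k(1)
=a^2b^2\gamma_m\gamma_k\big(1-(-1)^{m+k}\big).
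$$
On the diagonal, $2\omega_{mm}=[P_m^2]=[\varphi_m\psi_m]+\frac14[q_m^2]$. This is zero,
because $\varphi_m\psi_m$ is a polynomial and $\deg q_m^2\leq-2$.

So $\omega_{mk}=0$ when $m$ and $k$ have the same parity. Up to nonzero factors on the rows
and the columns, the two other blocks have entries $1/(r_k-r_m)$. The $r_m$, $m\geq0$, are
distinct, so these blocks are Cauchy matrices and have maximal rank. If $I$ has $n_0$ even
and $n_1$ odd elements, the rank of the whole matrix is $2\min(n_0,n_1)$.
\end{proof}

\section{The domino rule}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:main}}

\para
For a partition $\pi$, let $\beta(\pi)=\sum_{(i,j)\in\pi}(-1)^{i+j}$, the sum being over the
boxes of its Young diagram.

\begin{theo}\label{th:h0}
Assume \eqref{eq:range}. For general $\xi\in X$,
$$\dim H^0(\PP^1,E_\xi(V)(-1))=|\beta(\pi)| .$$
\end{theo}

\begin{proof}
We first solve \eqref{eq:block} for a fixed $j$. Both $f_j$ and $g_j$ have degree less than
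$c_j\leq a+b$. By Paragraph~\ref{par:basis}, we can write
$$
f_j=f^0+\sum_{\delta\leq m<c_j}y_m\varphi_m,\qquad g_j=\sum_{\delta\leq m<c_j}y'_m\psi_m,
$$
with $f^0\in\Ac$ of degree less than $\delta$. Then
$$f_j-g_j=\sum_m(y_m-y'_m)\psi_m+f^0+\sum_my_mq_m .$$
The nonzero terms of this sum have distinct degrees. Indeed the degrees are at least
$\delta$ in the first group, lie in $[-\delta,\delta)$ for $f^0$, and are less than $-\delta$
in the last group.

If $j<n$, then $c_{j+1}\geq\delta$. So the solutions of \eqref{eq:block} have the basis
$$(\varphi_m,\psi_m),\qquad c_{j+1}\leq m<c_j .$$
If $j=n$, a basis consists of the $(\varphi_m,\psi_m)$ for $\delta\leq m<c_n$ and the
$(q_m,0)$ for $0\leq m<\delta$.

Altogether,the solutions of \eqref{eq:block} have a basis indexed by the integers $0\leq m<c_1$. The
$m$-th vector belongs to the block $j(m)=\#\{j:c_j>m\}$. Let
$$I=\{m\ :\ \delta\leq m<c_1,\ j(m)\mbox{ odd}\}.$$
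The $m$-th vector contributes to $\Sigma$ the function $P_m$ if $m\in I$, and a nonzero
multiple of $q_m$ otherwise.

Let $W$ be the space of series of negative degree, modulo those of degree less than $-c_1$.
It has the basis $q_0,\dots,q_{c_1-1}$. Condition \eqref{eq:last} says that $t=\Sigma^+$ and
that $\Sigma^-$ vanishes in $W$. Hence $H$ is isomorphic to the kernel of
$$
\CC^I\longrightarrow W/\langle q_m:m\notin I\rangle,\qquad (y_m)\longmapsto\sum_{m\in I}y_mP_m^- .
$$
For $k\in I$, the linear form $y\mapsto[yP_k]$ is well defined on $W$, since $\deg P_k<c_1$.
It vanishes on $q_m$ for $m\neq k$, by the symmetry of $R$. It does not vanish on $q_k$,
since $q_kP_k$ has degree $-1$. So these forms are coordinates on the target. In these
coordinates, the map has the matrix $(\omega_{mk})_{m,k\in I}$. By Lemma~\ref{lem:cauchy},
$$\dim H=\Big|\sum_{m\in I}(-1)^m\Big| .$$

Finally, $j(m)$ is the length of the column number $m-\delta+1$ of $\pi$. This column
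contributes $(-1)^{m-\delta}$ to $\beta(\pi)$ if its length is odd, and $0$ otherwise.
\end{proof}

\para
A domino covers one box of each colour. So $\beta(\pi)=0$ if $\pi$ can be tiled. Conversely,
remove dominoes from the rim of $\pi$ as long as possible, keeping a Young diagram at each
step. What remains is the $2$-core of $\pi$, a staircase $(k,k-1,\dots,1)$
\cite[I.1, Example~8]{Mac}. For this staircase $|\beta|=\lceil k/2\rceil$. So it is empty
if $\beta(\pi)=0$. Theorem~\ref{th:main} now follows from \eqref{eq:crit} and
Theorem~\ref{th:h0}.\qed

\subsection{Proofs of the corollaries}

\para
Summing along the rows, we have
\begin{equation}\label{eq:rows}
\beta(\pi)=\sum_{i\,:\,\pi_i\ {\rm odd}}(-1)^{i+1}.
\end{equation}
The partition $\pi$ runs over those contained in the $n\times2b$ rectangle. As $b\to\infty$,
the $2^n$ parity patterns of its rows become equidistributed. Exactly $2^{n-1}$ patterns give
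an even $|\pi|$. The number of those giving $\beta(\pi)=0$ is
$$\sum_k\binom{\lceil n/2\rceil}k\binom{\lfloor n/2\rfloor}k=\binom n{\lfloor n/2\rfloor}.$$
This proves Corollary~\ref{cor:density}.\qed

\para
We now prove Corollary~\ref{cor:fail}. In type $B_n$, $n\geq3$, take $a=b=2$ and
$c=(3,2,1,0,\dots,0)$. Condition \eqref{eq:horn} holds. By \eqref{eq:rows},
$\beta(N\pi)=2$ for every odd $N$.

Let $G$ be of type $F_4$. Let $Q$ be a maximal parabolic subgroup whose Levi subgroup $L$ has
type $B_3$, and let $\varpi$ be the corresponding fundamental coweight. Lift the three
coweights just used for $B_3$ to coweights $\mu_1,\mu_2,\mu_3$ of $G$. Their sum differs from
an element of the coroot lattice of $L$ by an integral multiple of $\varpi$. Adding multiples
of $\varpi$, we may therefore assume that:
\begin{enumerate}
\item $\mu_1+\mu_2+\mu_3$ belongs to the coroot lattice of $L$;
\item on the roots of the unipotent radical of $Q$, the coweights $\mu_1$ and $\mu_2$ are
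negative and $\mu_3$ is positive.
\end{enumerate}
Let $\lambda_i$ be the dominant conjugate of $\mu_i$. The components of the $\mu_i$ along the
centre of $L$ have sum zero. So $(\lambda_1,\lambda_2,\lambda_3)$ satisfies \eqref{eq:horn}.

Let $P(\mu_i)$ be the parabolic subgroup defined by $\mu_i$. For $i=1,2$ its $Q$-orbit is
dense in $G/P_i$. So a general point of $X$ is $G$-conjugate to
$$\xi=(q_1P(\mu_1),\,q_2P(\mu_2),\,P(\mu_3)),\qquad q_1,q_2\in Q .$$
Fix an odd $N$ and form $E_\xi$ with the coweights $N\lambda_i$. The transition functions lie
in $Q$. Hence the grading of $\lg$ by $\varpi$ gives a filtration of $E_\xi(\lg)$ by
subbundles. All of them have degree zero, by the first condition above.

A subbundle of degree zero in a trivial bundle is constant. So, if $E_\xi$ were trivial, all
the graded pieces would be trivial. The piece of index zero is the sum of $\Oc$ and of the
adjoint bundle attached to three flags of $\SO_7$, for $N$ times our triple. It is not
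trivial, by Theorem~\ref{th:main} and Lemma~\ref{lem:trivial}.\qed

\subsection{Examples}

\para
Take $n=3$, $a=b=2$ and $c=(3,2,1)$. Then $I=\{0,2\}$. Put $w=z-\frac12$. The space $W$ has
the basis $w^{-1},w^{-2},w^{-3}$. The symmetry $w\mapsto-w$ commutes with $R$ and exchanges
$\Ac$ and $\Bc$. So $P_0^-$, $q_1$ and $P_2^-$ are even functions of $w$, and they all lie on
the line spanned by $w^{-2}$ in $W$. This confirms directly that $\dim H=2$.

\para
The domino condition is not an obstruction to the existence of invariants. Here
$\iota(\lambda)$ is the weight with the same coordinates as $\lambda$. Assume
\eqref{eq:range}, and let $\Li$ be the $\SO_{2n+1}$-linearized line bundle with weights
$(a^n,b^n,c)$ on the variety of Lemma~\ref{lem:orbit}. The dense orbit is free, so $\Li$ has
an invariant rational section $\sigma$, unique up to a scalar. Some positive power of $\Li$
has a nonzero invariant regular section, because the triple belongs to the eigencone. This
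section is a multiple of a power of $\sigma$, so $\sigma$ is regular.

Thus $V_{a^n}\otimes V_{b^n}\otimes V_c$ always has exactly one line of invariants. When
$|\pi|$ is even, the determinant of cohomology produces this line if $\pi$ can be tiled by
dominoes, and vanishes identically otherwise.

\end{document}
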